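\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{desideratum}{Desideratum}
\newcommand{\informal}[2]{\par\medskip\noindent\textbf{Theorem~\ref{#1}} (Informal). \emph{#2}\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\clear}{\textsc{Clear}}
\newcommand{\match}{\textsc{Match}}
\newcommand{\give}{\textsc{Match\&Give}}

\title{Pareto-Efficient Pairwise Exchanges of Freely Replicable Goods\\ with Negative Externalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study competing agents who trade copies of freely replicable goods, such as datasets, in pairs and without money. Yang and Kandasamy designed a protocol for this problem that is Nash incentive-compatible, individually rational and stable. They conjectured that it always gives some agent every good, which would make it Pareto-efficient when competition is low.

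We disprove the conjecture with ten agents. We then design a protocol that has the same three properties on every instance and is also Pareto-efficient whenever the competition matrix has spectral radius at most one. For every matrix above this threshold, there is an initial allocation on which no protocol is Pareto-efficient.

Our protocol proposes a maximum matching of exchanges, followed if necessary by exchanges in which only one party gains a good. The matching alone comes close to efficiency. By an entropy argument, it leaves one of the $n$ agents at most $n(n-1)/6$ goods short, however many goods there are. If the goods come in identical pairs, it gives some agent every good.
\end{abstract}

\section{Introduction}

Laboratories that hold datasets, and firms that hold patents, can often gain by trading access with their rivals. Such goods are \emph{freely replicable}: an owner keeps a good after sharing it. What she gives up is her lead, because each good that a rival acquires is a \emph{negative externality} for her.

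Yang and Kandasamy~\cite{YK} model this tension with a planner who proposes \emph{pairwise exchanges} over several rounds. Their main theorem gives a protocol, \clear, with three guarantees. Accepting every proposal is a Nash equilibrium, no agent loses by joining, and no beneficial exchange is overlooked.

\paragraph{Efficiency.}
These guarantees allow an outcome that every agent would like to replace. Yang and Kandasamy leave two questions on this point. The first is their conjecture, supported by simulations, that \clear{} always gives some agent all the goods. It would imply Pareto-efficiency under low competition. The second is to determine when Pareto-efficiency can be achieved at all. We answer both.

\subsection{Summary of the model}

We use the model of~\cite{YK} unchanged. There are $n$ agents and $m$ goods. Agent $i$ gains $1$ from each good she holds and loses $\beta_{ij}=\beta_{ji}\in(0,1)$ from each good that agent $j$ holds. In an exchange, each of two agents gives the other a copy of a good that she held initially. The three desiderata are Nash incentive-compatibility (NIC), individual rationality (IR) and stability. We add Pareto-efficiency (PE).

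The agents form a \emph{low externality coalition} (LEC) if $\sum_{j\ne i}\beta_{ij}<1$ for every $i$. We work instead with the spectral radius $\rho(\beta)$ of the competition matrix. Every LEC has $\rho(\beta)<1$, but the converse fails. For instance, the five-agent example used in~\cite{YK} to illustrate the unclassified regime has $\rho(\beta)<0.54$.

The model also permits exchanges in which one party receives a good that she already has. We call these \emph{gifts}. A protocol that never delivers a redundant copy is \emph{two-sided}.

\subsection{Summary of our results, methods, and proof techniques}

\paragraph{Negative results.}
Our first result shows that a new protocol is needed. The second limits what any protocol can do.

\informal{thm:clear}{There are LECs, with arbitrarily small competition levels, in which \clear{} leaves every agent without a tenth of the goods. Its outcome is then not Pareto-efficient.}
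\informal{thm:threshold}{If $\rho(\beta)>1$, then on some initial allocation no protocol is Pareto-efficient.}

\paragraph{Our method and key result.}
Our protocol, \give, first proposes as many exchanges as possible, breaking ties in favor of low competition. If everyone can still be made better off, it then schedules gifts. These are ordered so that no agent profits by withholding hers.

\informal{thm:main}{\give{} satisfies NIC, IR and stability on every instance, and PE whenever $\rho(\beta)\le1$. It runs in polynomial time.}

Hence all four desiderata can be met on all initial allocations if and only if $\rho(\beta)\le 1$.

\paragraph{On efficiency without gifts.}
Let \match{} be the protocol without its gift stage. Like \clear, it is two-sided and ends after one round when all agents accept.

\informal{thm:match}{\match{} satisfies NIC, IR and stability, and some agent receives all but at most $n(n-1)/6$ goods. If the goods come in identical pairs, some agent receives all of them, and PE holds whenever $\rho(\beta)\le 1$.}

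The bound does not grow with $m$, whereas the shortfall of \clear{} can be $m/10$. We do not know whether the bound can be replaced by zero on all instances.

\paragraph{Proof techniques.}
NIC and IR for the matching follow from alternating paths. Gifts are delicate only when a good has a single holder, and we show that the remaining demands for such goods are acyclic.

Theorem~\ref{thm:match} is the most technical result. Apart from a parity correction, we must rule out a cycle of agents in which each is left without a good held by the previous one. We choose a random shortest cycle of this kind so as to maximize a sum of entropies. Hall's theorem then shows that certain chords of the cycle have less entropy than its edges, while conditional independence shows that in total they have at least as much.

\subsection{Related work}

\paragraph{Sharing replicable goods.}
The closest work is~\cite{YK}. Besides the model, we take from it the idea of proving IR by following paths in the union of two schedules. Fang, Tang and Zuo~\cite{FTZ} study digital goods that lose value to their owner as they spread. Pananjady, Bagaria and Vaze~\cite{PBV} ask how many users can obtain all files when received files may be passed on.

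\paragraph{Data sharing.}
Tang et al.~\cite{TSCM} study core stability among competing firms that share fractions of their datasets. Colin-Mourre, Garrido-Lucero and Loiseau~\cite{CGL} study Pareto-optimal and strategyproof sharing of quantities of data between competitors. Akrami and Ray Chaudhury~\cite{AC} study the complexity of reciprocal, core-stable exchange. These works use different utilities and solution concepts from ours.

\paragraph{Matchings and spectral conditions.}
Maximum matchings are a standard tool for pairwise barter~\cite{RSU}. A spectral radius of one characterizes efficiency in the public goods model of Elliott and Golub~\cite{EG}. Our Lemma~\ref{lem:perron} is a Perron--Frobenius argument of the same kind.

\paragraph{Entropy on cycles.}
Tan and Teske~\cite[Lemma 5.11]{TT} prove a closely related inequality under the same conditional independence hypothesis as ours. It compares average pair entropies at different distances on a cycle, and they apply it to shortest nonmetric cycles. We need a comparison along alternate edges, which we derive from an entropic form of Kalmanson's four-point condition~\cite{Kal}. Families of ordered pairs are compared in a similar spirit in the proof of Seymour's second neighborhood conjecture~\cite{OAI}.

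\section{Problem Setting}

\paragraph{Problem instance.}
Let $\Ac$ be a set of $n\ge2$ agents. Agent $i$ initially holds $A_i\subseteq[m]$, where $m\ge 1$ and every good has at least one holder. The matrix $\beta$ is symmetric, with zero diagonal and all other entries in $(0,1)$. An \emph{allocation} $x$ assigns a set $x_i\subseteq[m]$ to each agent, whose utility is
\[
u_i(x)=|x_i|-\sum_{j\ne i}\beta_{ij}|x_j|.
\]
The goods \emph{come in identical pairs} if they can be split into pairs with the same holders. The agents come in identical pairs if they can be split into pairs with the same initial goods.

\paragraph{Exchange protocol.}
A set $\Pc\subseteq\Ac$ participates. The planner knows the participants' goods and competition levels. A feasible proposal $((i,r),(j,s))$ has distinct $i,j\in\Pc$, with $r\in A_i$ and $s\in A_j$. If both agents accept, then $j$ obtains $r$ and $i$ obtains $s$. A redundant copy has no effect.

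In each round the planner proposes a set of feasible exchanges. This set may depend on all earlier decisions, including who rejected what, but may not repeat a rejected proposal. The \emph{accepting policy} accepts every proposal.

The exchange $((i,r),(j,s))$ is \emph{beneficial} at $x$ if $s\notin x_i$ and $r\notin x_j$. An allocation is \emph{stable} if no exchange among participants is beneficial. A protocol is \emph{two-sided} if it never offers an agent a good that she holds, and never offers her the same good twice in one round.

\subsection{Desiderata for an exchange protocol}

The first three desiderata are those of~\cite{YK}. The fourth uses the definition of efficiency in~\cite[Appendix C]{YK}.

\begin{desideratum}[NIC]
For every $\Pc$, no participant gains by deviating from the accepting policy while the others follow it.
\end{desideratum}

\begin{desideratum}[IR]
For every $\Pc$ and $i\notin\Pc$, if all participants accept, then $i$'s utility with participant set $\Pc\cup\{i\}$ is at least her utility with participant set $\Pc$.
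\end{desideratum}

\begin{desideratum}[Stability]
For all strategies, every exchange that is beneficial at termination has already been rejected.
\end{desideratum}

\begin{desideratum}[PE]
If all agents participate and accept, no allocation \emph{dominates} the outcome. That is, no allocation is at least as good for all agents and better for one.
\end{desideratum}

\subsection{Negative results}

Both results are proved in Appendix~\ref{app:negative}. The first refutes the conjecture in~\cite[Appendix C]{YK}.

\begin{theorem}\label{thm:clear}
Let $k\ge1$ be an integer and $0<\varepsilon<1/30$. There is an LEC with $10$ agents, $10k$ goods and all $\beta_{ij}\le4\varepsilon$ in which \clear, under the accepting policy, leaves every agent without $k$ goods. In this instance, two-sided exchanges can give all goods to all agents, and every agent strictly prefers that outcome.
\end{theorem}

\begin{theorem}\label{thm:threshold}
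Suppose $\rho(\beta)>1$. There is an initial allocation, with goods in identical pairs, such that:
\begin{enumerate}[label=(\alph*),nosep]
\item no protocol satisfies PE;
\item under the accepting policy, the outcome of every stable two-sided protocol is dominated by an allocation that two-sided exchanges can reach.
\end{enumerate}
\end{theorem}

The dominating allocation in (a) may remove initial goods, as the definition of PE allows. The one in (b) does not.

\section{Method}

\paragraph{The exchange graph.}
A \emph{slot} is a pair $(i,s)$ with $i\in\Pc$ and $s\in[m]\setminus A_i$. The graph $\Gamma(\Pc)$ has the slots as vertices. It joins $(i,s)$ to $(j,r)$ when $r\in A_i$ and $s\in A_j$. This edge $e$ represents the exchange $((i,r),(j,s))$, and we put $\beta_e=\beta_{ij}$. The exchanges executed by a two-sided protocol form a matching, and the covered slots are the goods received. We write $u_i(M)$ for $i$'s utility after a matching $M$ is executed.

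\paragraph{An initial attempt.}
\clear{} builds a matching greedily, one pair of agents at a time. It may change which goods an earlier pair trades, but never how many. Theorem~\ref{thm:clear} exploits this restriction, so we optimize over all matchings instead.

Fix distinct nonnegative integers $\mathrm{rk}(e)$ for all potential edges, independently of $\Pc$. The \emph{score} of a matching is
\[
\sum_{e\in M}\bigl(1,\,-\beta_e,\,2^{\mathrm{rk}(e)}\bigr),
\]
and scores are compared lexicographically. Distinct matchings have distinct scores. The best one is a maximum matching with the least total competition among maximum matchings.

\paragraph{Our method.}
Let $U=\bigcup_{i\in\Pc}A_i$ and $Q=\{i\in\Pc:A_i\ne\emptyset\}$. Agents outside $Q$ cannot be party to any exchange. A good is \emph{exclusive} to $i$ if she is the only participant who initially holds it. Let $\eta_i$ be the number of goods exclusive to $i$.

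Let $x^1$ be the allocation after a fully accepted first round. Call $\Delta\in\mathbb Z^Q$ \emph{admissible} if
\begin{equation}\label{eq:adm}
0\le\Delta_j\le|U\setminus x^1_j|
\quad\text{and}\quad
\Delta_j\ge\sum_{l\in Q}\beta_{jl}\Delta_l
\qquad\text{for all }j\in Q.
\end{equation}
This says that each $j\in Q$ can be given $\Delta_j$ further goods, and that no agent in $Q$ loses if all of these are given. The zero vector is admissible. Algorithm~\ref{alg} delivers an admissible vector that is maximal in the coordinatewise order.

\begin{algorithm}[t]
\caption{\give}\label{alg}
\begin{algorithmic}[1]
\State $M\gets$ the matching of $\Gamma(\Pc)$ with the highest score.\label{l:best}
\While{$M$ has some $i$ give some $j$ a non-exclusive good, while $j$'s slot for a good exclusive to $i$ is uncovered}\label{l:swap}
  \State Let $i$ give $j$ that exclusive good instead.
\EndWhile
\State Propose $M$.
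\If{some proposal was rejected}
  \While{some beneficial exchange has not been rejected}\label{l:fallback}
    \State Propose a maximal matching of such exchanges.
  \EndWhile
  \State Terminate.
\EndIf
\State $\Delta\gets$ a maximal admissible vector. \Comment{\match{} terminates before this line.}
\For{$j\in Q$ in nondecreasing order of $\eta_j$} \Comment{This is $j$'s \emph{turn}.}
  \If{$\Delta_j>0$ and $j$ has never rejected a proposal}
    \State $R\gets$ the first $\Delta_j$ goods of $U\setminus x^1_j$, and $s\gets\min A_j$.
    \State Propose $((i,r),(j,s))$ for every $r\in R$ and every $i\in\Pc$ with $r\in A_i$.
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\paragraph{Additional remarks.}
\emph{1) Determinism.} Remaining choices are made by fixed rules that ignore agents outside $Q$. An empty first round is skipped.

\emph{2) The swaps.} Each swap in line~\ref{l:swap} delivers one more exclusive good, so the loop ends. Swaps preserve the number of exchanges between every pair. Hence they preserve all utilities and the first two coordinates of the score.

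\emph{3) When gifts are used.} If some agent has all of $U$ after round one, then~\eqref{eq:adm} forces $\Delta=0$, and the protocol ends there.

\section{Analysis}

Our main result is the following.

\begin{theorem}\label{thm:main}
\give{} satisfies NIC, IR and stability on every instance. If $\rho(\beta)\le1$, it also satisfies PE. Each round is computable in polynomial time for rational $\beta$, and under the accepting policy there are at most $n+1$ rounds.
\end{theorem}

\begin{theorem}\label{thm:match}
\match{} is two-sided and satisfies NIC, IR and stability. Under the accepting policy it ends after one round. If all agents participate and accept, then:
\begin{enumerate}[label=(\alph*),nosep]
\item when $\rho(\beta)\le1$, no allocation reachable by two-sided exchanges dominates the outcome;
\item some agent lacks at most $n(n-1)/6$ goods;
\item when the goods or the agents come in identical pairs, some agent holds all goods, and so PE holds if $\rho(\beta)\le1$.
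\end{enumerate}
\end{theorem}

The full proofs are in Appendices~\ref{app:main} and~\ref{app:nogifts}.

\subsection{Proof sketch for NIC}

An agent who rejects in round one cannot undo the exchanges among the others. Given those, her own exchanges are already optimal for her.

In the gift stage, each good is offered by all of its holders at once, so withholding matters only for exclusive goods. An agent is asked for an exclusive good only before her own turn. By refusing she forfeits that turn, and~\eqref{eq:adm} ensures that this does not pay.

\subsection{Proof sketch for IR}

The best matchings with and without agent $i$ differ by paths that start at slots of $i$. Each path gives her one good, and gives at most one extra good to a competitor. The gift stage does not hurt her when she participates, and does not help her when she stays out.

\subsection{Proof sketch for PE}

When $\rho(\beta)\le1$, a dominating allocation must give every agent strictly more goods. The increments could then be added to $\Delta$, contradicting its maximality.

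\section{Conclusion}

Pareto-efficiency can be added to NIC, IR and stability on all initial allocations exactly when $\rho(\beta)\le1$. \clear{} does not achieve it, even under arbitrarily weak competition.

One question remains open. Does every maximum matching of $\Gamma(\Ac)$ cover all the slots of some agent? We prove this when the goods or the agents come in identical pairs, and up to $n(n-1)/6$ slots in general. We know of no counterexample. A positive answer would show that the gift stage is never used, so that Theorem~\ref{thm:main} would hold with a single round of two-sided exchanges.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We use the following standard facts here and in the later appendices. See~\cite{LP} for the first two.
\begin{itemize}[nosep]
\item Augmenting paths turn any matching into a maximum matching that covers all the vertices it covered.
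\item In a bipartite graph, a maximum matching misses exactly $\max_S(|S|-|N(S)|)$ left vertices, where $S$ ranges over sets of left vertices. This is the deficiency form of Hall's theorem.
\item A maximum-weight matching can be found in polynomial time~\cite{Ed}.
\item The matrix $\beta$ has a positive eigenvector with eigenvalue $\rho(\beta)$ (Perron--Frobenius).
\end{itemize}

Let $M$ be the matching proposed in round one. It is maximum, so $x^1$ is stable. Consequently, for participants $i$ and $j$,
\begin{equation}\label{eq:nested}
\text{if $j$ lacks a good of $A_i$ in $x^1$, then }A_j\subseteq x^1_i.
\end{equation}
Every proposal in $j$'s turn therefore offers her partner a good that the partner already holds. Thus only $j$'s bundle changes during her turn, and no proposal is repeated in a later turn.

Let $x^\star$ be the outcome when all participants accept. Then $|x^\star_j|=|x^1_j|+\Delta_j$ for $j\in Q$, and~\eqref{eq:adm} gives
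\begin{equation}\label{eq:gain}
u_i(x^\star)\ge u_i(x^1)\qquad\text{for all }i\in Q.
\end{equation}

\subsection{Nash incentive-compatibility}

\begin{lemma}\label{lem:round1}
Let $M_0$ be the set of edges of $M$ that do not involve agent $i$. Every matching $M'\supseteq M_0$ satisfies $u_i(M')\le u_i(M)$.
\end{lemma}

\begin{proof}
Let $B$ consist of the edges that involve $i$ and avoid the slots covered by $M_0$. This graph is bipartite, with $i$'s slots on one side. For any matching $L$ of $B$, the set $M_0\cup L$ is a matching, and
\[
u_i(M_0\cup L)=u_i(M_0)+W(L),\qquad\text{where } W(L)=\sum_{e\in L}(1-\beta_e).
\]
By the choice of $M$, the set $M\setminus M_0$ is a maximum matching of $B$, and it maximizes $W$ among maximum matchings of $B$.

Let $L'$ be the set of edges of $M'$ that involve $i$. It is a matching of $B$. Exchanges between other agents only lower $u_i$, so $u_i(M')\le u_i(M_0)+W(L')$.

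Augment $L'$ to a maximum matching $L''$ of $B$. The function $W$ counts $1-\beta_{ij}>0$ for each covered slot of an agent $j\neq i$, and covered slots stay covered. Hence $W(L')\le W(L'')\le W(M\setminus M_0)$.
\end{proof}

\begin{lemma}\label{lem:exclusive}
If a participant $j$ lacks, in $x^1$, a good that is exclusive to $i$, then $\eta_j<\eta_i$.
\end{lemma}

\begin{proof}
Let $y$ be the number of exchanges between $i$ and $j$ in $M$. After the swaps, every good that $j$ receives from $i$ is exclusive to $i$. One such good is still missing, so $y<\eta_i$. By~\eqref{eq:nested}, agent $i$ has received all the goods exclusive to $j$. Only $j$ can supply them, so $y\ge\eta_j$.
\end{proof}

\begin{proof}[Proof of NIC]
Suppose everyone except $i$ follows the accepting policy. We may assume $i\in Q$, since otherwise she receives no proposals. There are three cases.

\emph{Case 1: $i$ rejects a proposal in round one.} All of $M_0$ is executed, and later rounds only extend the executed matching. By Lemma~\ref{lem:round1} and~\eqref{eq:gain}, her utility is at most $u_i(x^1)\le u_i(x^\star)$.

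\emph{Case 2: $i$ accepts round one but rejects a proposal before her turn.} She then receives nothing after round one, and the others' bundles only grow. Her utility is again at most $u_i(x^1)\le u_i(x^\star)$.

\emph{Case 3: $i$ accepts every proposal before her turn.} Each agent $j$ with an earlier turn receives $\Delta_j$ goods. An agent $j$ with a later turn has $\eta_j\ge\eta_i$. By Lemma~\ref{lem:exclusive}, none of the goods that $j$ lacks is exclusive to $i$. Each good planned for $j$ is therefore also offered by a holder other than $i$, and $j$ receives $\Delta_j$ goods whatever $i$ does. Since $i$ receives at most $\Delta_i$ goods, her utility is at most $u_i(x^\star)$.
\end{proof}

\subsection{Individual rationality}

\begin{lemma}\label{lem:ir}
Let $i\notin\Pc$, and let $M^+$ and $M^-$ be the highest-scoring matchings of $\Gamma(\Pc\cup\{i\})$ and $\Gamma(\Pc)$. Then $u_i(M^+)\ge u_i(M^-)$.
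\end{lemma}

\begin{proof}
The edges of $M^+\triangle M^-$ form disjoint alternating paths and cycles. Suppose one of these, $Z$, contains no slot of $i$. Then $M^+\triangle Z$ is a matching of $\Gamma(\Pc\cup\{i\})$, and $M^-\triangle Z$ is a matching of $\Gamma(\Pc)$. The two scores change by opposite nonzero vectors, so one of them increases. This is a contradiction.

Thus every component contains a slot of $i$. Such a slot is not covered by $M^-$, so it is an endpoint, and the component is a path. This endpoint contributes $1$ to $u_i(M^+)-u_i(M^-)$. Interior slots are covered by both matchings and contribute nothing. The other endpoint contributes $1$ if it belongs to $i$, and $\pm\beta_{ij}$ if it belongs to some $j\neq i$. Each path therefore contributes a positive amount.
\end{proof}

\begin{proof}[Proof of IR]
If $A_i=\emptyset$, then $i$'s participation changes no proposal. Otherwise, if she participates, her utility is at least $u_i(M^+)$ by~\eqref{eq:gain}. If she stays out, it is at most $u_i(M^-)$, because the gifts go to other agents. Lemma~\ref{lem:ir} completes the proof.
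\end{proof}

\subsection{Stability and runtime}

If round one is fully accepted, then $x^1$ is stable. Bundles only grow afterwards, so the final allocation is stable too. Otherwise the loop in line~\ref{l:fallback} runs until every beneficial exchange has been rejected. It ends because each iteration executes or rejects a new edge. This proves stability.

Under the accepting policy there is one initial round and at most one round per agent. The score can be encoded by integer weights with polynomially many bits, so line~\ref{l:best} takes polynomial time.

It remains to compute a maximal admissible vector. Given an admissible $\Delta$ and $k\in Q$, let $z$ be $\Delta$ with its $k$th coordinate raised by one. While some $j$ has $z_j<\sum_l\beta_{jl}z_l$, raise $z_j$ by one. Abort as soon as $z$ exceeds an upper bound in~\eqref{eq:adm}. If the attempt does not abort, it ends with an admissible vector larger than $\Delta$.

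Suppose $\Delta'\ge\Delta$ is admissible and $\Delta'_k>\Delta_k$. Then $z\le\Delta'$ throughout the attempt, because a coordinate is raised only when
\[
z_j<\sum_l\beta_{jl}z_l\le\sum_l\beta_{jl}\Delta'_l\le\Delta'_j .
\]
So this attempt does not abort. Hence $\Delta$ is maximal once the attempts abort for all $k$. Starting from $\Delta=0$, there are at most $nm$ successful attempts, and each attempt makes $O(nm)$ increments.

\subsection{Pareto-efficiency}

The next lemma extends an observation made in~\cite{YK} for LECs.

\begin{lemma}\label{lem:perron}
If $\rho(\beta)\le1$ and $x'$ dominates $x$, then $|x'_i|>|x_i|$ for every $i\in\Ac$.
\end{lemma}

\begin{proof}
Put $v_i=|x'_i|-|x_i|$. The vector $w=v-\beta v$ of utility changes is nonnegative and nonzero. Let $p$ be a positive eigenvector of $\beta$ for $\rho=\rho(\beta)$. Then $0<p^\top w=(1-\rho)\,p^\top v$, so $\rho<1$. Therefore $v=\sum_{t\ge0}\beta^tw\ge w+\beta w$. The last vector is positive in every coordinate, since all off-diagonal entries of $\beta$ are positive.
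\end{proof}

\begin{proof}[Proof of PE]
Let $\Pc=\Ac$, so that $U=[m]$ and $Q\neq\emptyset$. Suppose $x'$ dominates $x^\star$, and put $v_j=|x'_j|-|x^\star_j|$. By Lemma~\ref{lem:perron}, all $v_j$ are positive. For $j\in Q$ we have
\[
v_j\ge\sum_{l\in\Ac}\beta_{jl}v_l\ge\sum_{l\in Q}\beta_{jl}v_l
\qquad\text{and}\qquad
\Delta_j+v_j=|x'_j|-|x^1_j|\le m-|x^1_j|.
\]
So $(\Delta_j+v_j)_{j\in Q}$ is admissible, which contradicts the maximality of $\Delta$.
\end{proof}

\section{Proofs of Negative Results}\label{app:negative}

\subsection{Proof of Theorem~\ref{thm:clear}}

We recall how \clear{} builds its first round~\cite[Algorithm 1]{YK}. It considers pairs of agents in increasing order of $\beta_{ij}$. It schedules exchanges for the current pair $i,j$ as long as each of the two holds a good that the other still needs.

If $j$ has nothing left for $i$, a subroutine tries to rearrange $i$'s earlier exchanges. The subroutine can succeed only if $j$, or an earlier partner of $i$, initially holds a good that $i$ still needs. On failure, \clear{} undoes any changes and moves to the next pair. If all proposals are accepted, it stops after this round.

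\step{1} We first take $k=1$. Index agents and goods by $\mathbb Z_{10}$, and let
\[
A_i=i+S,\qquad S=\{2,4,7\}.
\]
Give competition level $\varepsilon$ to the pairs $\{2a,2a+1\}$, level $2\varepsilon$ to the pairs $\{2a+1,2a+2\}$, level $3\varepsilon$ to the pairs $\{a,a+5\}$, and level $4\varepsilon$ to all other pairs. Every row of $\beta$ sums to $30\varepsilon<1$. Each of the first three classes consists of disjoint pairs, so the order within these classes is irrelevant.

\step{2} The first three partners of agent $i$ hold
\[
A_{i+1}=i+\{3,5,8\},\qquad A_{i-1}=i+\{1,3,6\},\qquad A_{i+5}=i+\{2,7,9\}.
\]
Whichever neighbor she meets first offers her three new goods. The other neighbor then offers two, and $i+5$ offers one. These numbers are the same for all agents. So in each of these pairs both agents take everything the other offers, and the subroutine then fails.

After the first three classes, agent $i$ is due to hold every good except good $i$. None of her partners holds that good.

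\step{3} Consider any later pair $i,j$. If $i\in A_j$ and $j\in A_i$, then $i-j\in S\cap(-S)$. But $-S=\{3,6,8\}$ is disjoint from $S$. So we may assume that $i\notin A_j$. Then neither $j$ nor an earlier partner of $i$ holds the only good that $i$ needs, and the subroutine fails. No further exchange is ever scheduled, and every agent ends one good short.

\step{4} The slots are the pairs $(i,i+d)$ with $d\in\{0,1,3,5,6,8,9\}$. As $i$ ranges over $\mathbb Z_{10}$, the edges
\begin{gather*}
\{(i,i),\,(i+6,i+7)\},\qquad \{(i,i+3),\,(i-1,i+4)\},\\
\{(i,i+6),\,(i+4,i+2)\},\qquad \{(i,i+9),\,(i+5,i+4)\}
\end{gather*}
form a perfect matching. They pair the offset $d=0$ with $1$, $3$ with $5$, $6$ with $8$, and $9$ with itself. Compared with the outcome of \clear, this matching raises every utility by $1-30\varepsilon>0$.

For general $k$, replace each good by $k$ goods with the same holders. All the counts above are multiplied by $k$, and the argument is unchanged. \qed

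\subsection{Proof of Theorem~\ref{thm:threshold}}

Since $\rho(\beta)>1$, the positive eigenvector $p$ satisfies $\beta p>p$ in every coordinate. Rational approximation and scaling give a vector $v$ of positive even integers with $\beta v>v$ in every coordinate. Taking $v_i$ goods away from each agent $i$ makes everyone strictly better off. Let $k=\max_iv_i$, and give each agent $k$ goods that nobody else holds. As $k$ is even, the goods come in identical pairs.

For (a), every outcome leaves agent $i$ with at least $k\ge v_i$ goods, so it is dominated.

For (b), under a two-sided protocol any two agents receive equally many goods from each other. Stability forces this number to be $k$.

Now $v_i<(\beta v)_i<\sum_{j\ne i}v_j$, so each $v_i$ is less than $h=\frac12\sum_jv_j$. Write down $v_i$ consecutive copies of each agent $i$, and pair position $t$ with position $t+h$ for $1\le t\le h$. No agent is paired with herself. Let $z_{ij}\le k$ be the number of times $i$ is paired with $j$, so that $\sum_jz_{ij}=v_i$. If each pair makes $k-z_{ij}$ exchanges, then agent $i$ holds exactly $v_i$ fewer goods than in the stable outcome. This allocation dominates it. \qed

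\section{On Efficiency without Gifts}\label{app:nogifts}

We now prove Theorem~\ref{thm:match}. \match{} is two-sided by construction. NIC follows from Lemma~\ref{lem:round1}, and IR from Lemma~\ref{lem:ir}. Stability was shown in Appendix~\ref{app:main}.

For part (a), Lemma~\ref{lem:perron} shows that a dominating allocation would require more exchanges than a maximum matching has. The same lemma shows that, when $\rho(\beta)\le1$, an allocation in which some agent holds all goods is not dominated.

It remains to prove the counting statements in (b) and (c). We prove them for every maximum matching of $\Gamma=\Gamma(\Ac)$, in three stages:
\begin{enumerate}[nosep]
\item We identify a set $D$ of slots that violates Hall's condition as much as possible.
\item We show by an entropy argument that some agent has no slot in $D$.
\item We bound the number of uncovered slots outside $D$.
\end{enumerate}

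\subsection{The deficient slots}

For a set $S$ of slots, let $N(S)$ be the set of slots that have a neighbor in $S$. Put
\[
\delta=\max_S\bigl(|S|-|N(S)|\bigr),
\]
and let $D$ be an inclusion-minimal maximizer.

\begin{lemma}\label{lem:D}
No two slots of $D$ are adjacent. Moreover, for every $d\in D$ there is an injection $\phi:N(D)\to D\setminus\{d\}$ such that $\phi(\tau)$ is adjacent to $\tau$ for all $\tau$.
\end{lemma}

\begin{proof}
The set $D'=D\setminus N(D)$ satisfies $N(D')\subseteq N(D)\setminus D$. Hence $|D'|-|N(D')|\ge\delta$, and minimality gives $D'=D$. This is the first claim.

Suppose a nonempty $Y\subseteq N(D)$ has at most $|Y|$ neighbors in $D$. Then $D''=D\setminus N(Y)$ is a proper subset of $D$, and $N(D'')\subseteq N(D)\setminus Y$. So $|D''|-|N(D'')|\ge\delta$, contradicting minimality. Thus every nonempty $Y\subseteq N(D)$ has at least $|Y|+1$ neighbors in $D$, and at least $|Y|$ in $D\setminus\{d\}$. Hall's theorem gives $\phi$.
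\end{proof}

\subsection{An agent with no deficient slot}

Let $H$ denote Shannon entropy. Consider finite-valued random variables placed around a circle. Call them \emph{arc-independent} if, given the variables at any two positions, the two open arcs between those positions are independent.

\begin{lemma}\label{lem:four}
Suppose the variables are arc-independent, and $a,b,c,d$ are the variables at four distinct positions in this cyclic order. Then
\[
H(a,c)+H(b,d)\ge H(a,b)+H(c,d).
\]
\end{lemma}

\begin{proof}
Arc-independence gives
\begin{align*}
H(a,c)&=H(a,b,c)+H(a,c,d)-H(a,b,c,d),\\
H(b,d)&=H(a,b,d)+H(b,c,d)-H(a,b,c,d).
\end{align*}
Submodularity of entropy gives
\begin{align*}
H(a,b)&\le H(a,b,c)+H(a,b,d)-H(a,b,c,d),\\
H(c,d)&\le H(a,c,d)+H(b,c,d)-H(a,b,c,d).
\end{align*}
In the two displays, the right-hand sides have the same sum.
\end{proof}

\begin{lemma}\label{lem:key}
Some agent has no slot in $D$.
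\end{lemma}

\begin{proof}
Suppose that every agent has a slot in $D$.

\step{1 (shortest circuits)} A \emph{circuit} of length $\ell$ is a sequence of slots $c_t=(i_t,g_t)\in D$, indexed by $t\in\mathbb Z_\ell$, such that $g_{t+1}\in A_{i_t}$ for all $t$.

A circuit exists. From any slot of $D$, move to a slot of $D$ that belongs to a holder of its good. Continue until a slot repeats, and read the resulting cycle backwards.

Let $\ell$ be the least length of a circuit, and let $\Cc$ be the set of circuits of that length. We have $\ell\ne1$ because $g\notin A_i$ for a slot $(i,g)$. We have $\ell\neq2$ because no two slots of $D$ are adjacent. So $\ell\ge3$.

For a circuit in $\Cc$, define the \emph{chords}
\[
\tau_t=(i_{t-1},g_{t+1}),\qquad t\in\mathbb Z_\ell .
\]
If $g_{t+1}\in A_{i_{t-1}}$, deleting $c_t$ would give a shorter circuit. So $\tau_t$ is a slot. A slot $(j,h)$ is adjacent to $\tau_t$ exactly when $h\in A_{i_{t-1}}$ and $g_{t+1}\in A_j$. This has two consequences. First, $\tau_t$ is adjacent to $c_t$, so $\tau_t\in N(D)$. Second, replacing $c_t$ by any neighbor of $\tau_t$ in $D$ gives another circuit in $\Cc$.

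\step{2 (a random circuit)} Choose a probability distribution on $\Cc$ that maximizes
\[
F=\sum_{t\in\mathbb Z_\ell}H(c_t).
\]
Among the maximizers, choose one for which the whole circuit has the greatest entropy. Both choices are possible by compactness. Place the $2\ell$ variables around a circle in the order
\[
\dots,\ i_{t-1},\ g_t,\ i_t,\ g_{t+1},\ i_{t+1},\ g_{t+2},\ \dots
\]

We claim that they are arc-independent. Fix two positions. Sample the variables there from their joint law, and then sample the two open arcs independently from their conditional laws. Every two consecutive positions lie in a common closed arc, so their joint law is unchanged. Membership in $\Cc$ is a set of conditions on consecutive positions, and $F$ depends only on the laws of consecutive pairs. The new distribution is therefore supported on $\Cc$ and has the same value of $F$. Its entropy exceeds the old one by the conditional mutual information between the arcs. That information must be zero, which proves the claim.

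\step{3 (the chords have at least as much entropy)} Since $\ell\ge3$, the six positions displayed above are distinct. Apply Lemma~\ref{lem:four} to $(i_{t-1},i_t,g_{t+1},g_{t+2})$ and to $(g_t,i_t,g_{t+1},i_{t-1})$:
\begin{align*}
H(\tau_t)+H(\tau_{t+1})&\ge H(i_{t-1},i_t)+H(g_{t+1},g_{t+2}),\\
H(g_t,g_{t+1})+H(i_{t-1},i_t)&\ge H(c_t)+H(\tau_t).
\end{align*}
After summing over $t$, the right side of the first inequality equals the left side of the second. Hence
\begin{equation}\label{eq:chords}
\sum_tH(\tau_t)\ge\sum_tH(c_t).
\end{equation}

\step{4 (the chords have less entropy)} Fix $t$. Take an injection $\phi$ from Lemma~\ref{lem:D}, and a value $d$ that $\phi(\tau_t)$ takes with positive probability. Take a second injection $\phi'$ from that lemma whose image avoids $d$. The variables $\phi(\tau_t)$ and $\phi'(\tau_t)$ both have entropy $H(\tau_t)$, and their laws differ.

Toss an independent fair coin, and replace $c_t$ by $\phi(\tau_t)$ or $\phi'(\tau_t)$ accordingly. By Step~1, the result is a random circuit in $\Cc$. The other slots are unchanged. By strict concavity of entropy, the new slot at position $t$ has entropy greater than $H(\tau_t)$. Since $F$ was maximal, it follows that $H(c_t)>H(\tau_t)$.

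This holds for every $t$, contradicting~\eqref{eq:chords}.
\end{proof}

\subsection{Proof of parts (b) and (c)}

Neighbors of $D$ lie in $N(D)$, so every matching misses at least $|D|-|N(D)|=\delta$ slots of $D$. Suppose some matching misses at most $\delta+q$ slots in total. Then every maximum matching misses at most $q$ slots outside $D$, and the agent from Lemma~\ref{lem:key} lacks at most $q$ goods. It remains to obtain $q\le n(n-1)/6$ in general, and $q=0$ in the paired case.

\paragraph{Part (b).}
Form the bipartite double cover of $\Gamma$. It has two copies of each slot, and joins the left copy of $v$ to the right copy of $w$ when $v$ and $w$ are adjacent. By Hall's theorem, there is an injective map $\sigma$, defined on all but $\delta$ slots, that sends each slot to a neighbor. The arcs $v\to\sigma(v)$ partition the slots into $\delta$ paths, possibly single vertices, and some cycles. We can match each even cycle perfectly, and each path or odd cycle with at most one slot left over.

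Every edge involves a pair of distinct agents. Suppose two odd cycles use the same pair, through edges $\{(i,s),(j,r)\}$ and $\{(i,s'),(j,r')\}$. Then $(i,s)$ is adjacent to $(j,r')$. Using this edge, we can match the union of the two cycles perfectly. Remove such pairs of cycles for as long as possible.

The remaining odd cycles use disjoint sets of agent pairs. Each uses at least three pairs, because its agents form a closed walk of odd length with no loops. So at most $\frac13\binom n2=n(n-1)/6$ odd cycles remain, as required.

\paragraph{Part (c).}
If the goods or the agents come in identical pairs, then the slots split into pairs $v^+,v^-$ with the same neighbors. Let $\Gamma_0$ be the subgraph induced by the slots $v^+$, and define $\delta_0$ for $\Gamma_0$ as $\delta$ was defined for $\Gamma$. Taking both copies of a maximizing set shows that $\delta\ge2\delta_0$.

The edges of $\Gamma$ between the slots $v^+$ and the slots $w^-$ form the bipartite double cover of $\Gamma_0$. By Hall's theorem, they contain a matching that misses $\delta_0$ slots on each side. This matching misses at most $\delta$ slots in total, so we may take $q=0$. \qed

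\end{document}
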